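\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent \it Proof -- \rm}
\def\qed{\hspace{3.5mm} \hfill \vbox{\hrule height 3pt depth 2 pt width 2mm}
\bigskip}

\def\XX{{\bf X}}
\def\X{{\rm X}}
\def\LLT{{\rm LLT}}
\def\bLLT{{\bf LLT}}
\def\WQSym{{\bf WQSym}}
\def\M{{\bf M}}
\def\PW{{\rm PW}}
\def\PC{{\rm PC}}
\def\asc{{\rm asc}}
\def\ev{{\rm ev}}
\def\pack{\operatorname{pack}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}

\title[The noncommutative Carlsson--Mellit identity]%
{A short proof of the noncommutative Carlsson--Mellit identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

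\begin{document}

\begin{abstract}
Novelli and Thibon have lifted to word quasi-symmetric functions the
Carlsson--Mellit relation between chromatic quasi-symmetric functions and
unicellular LLT polynomials. We prove their theorem directly from the
definitions, by summing one geometric series for each vertex of the graph.
The same argument determines all the labelled graphs for which the identity
holds.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The chromatic quasi-symmetric function $\X_G$ of Shareshian and Wachs \cite{SW}
counts the proper colorings of a graph $G$ by ascents, and the unicellular LLT
polynomial $\LLT_G$ counts all its colorings by the same statistic. When $G$ is
a Dyck graph on $n$ vertices, Carlsson and Mellit \cite{CM} have shown that a
change of alphabet turns one into the other:
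\begin{equation}\label{eq:CM}
\LLT_G(t,(t-1)X)=(t-1)^n\,\X_G(t,X).
\end{equation}
Both functions have lifts $\XX_G$ and $\bLLT_G$ to the algebra $\WQSym$ of word
quasi-symmetric functions, and the main theorem of Novelli and Thibon
\cite[Theorem 6.2]{NT} states that
\begin{equation}\label{eq:NT}
(t-1)^n\,\XX_G\left(t,\frac{A|}{|t-1}\right)=\bLLT_G(t,A).
\end{equation}

In \cite{NT}, a morphism from the Hopf algebra of Guay-Paquet \cite{GP} and
the expansion of $\M_u(AT)$ reduce \eqref{eq:NT} to the value of $\X_G$ at the
alphabet $\frac1{t-1}$. This value is then obtained from the symmetry of
$\X_G$, the principal specialization of \cite[Theorem 9.3]{SW}, and the fact
that a certain mixture of inversions and major index is Mahonian \cite{Kas}.
The sequel \cite{NT2} extends the reduction to arbitrary alphabets, and quotes
this value from \cite{NT}.

Several other proofs are available in the commutative case. That of \cite{CM}
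follows \cite{HHL}: after establishing the symmetry of $\LLT_G$, it passes to
signed alphabets through Gessel's basis, and the improper colorings cancel.
Haglund and Xin \cite[Section 8]{HX} combine the monomial expansion of the
$(t-1)$-transform with an induction on the Dyck path. D'Adderio, Riccardi and
Siconolfi \cite{DRS} extend a form of \eqref{eq:CM} to interval graphs, again
by means of \cite{Kas}.

The proof given below needs none of these tools, and has no cancellations. As
a series in $t^{-1}$, the alphabet $\frac{A|}{|t-1}$ is an ordinary ordered
set, which can be used to color $G$ one vertex at a time. A color forbidden by
a neighbor leaves a gap in a geometric series, and the ascent created with this
neighbor shifts the following terms so as to close the gap. This is
Lemma~\ref{lem:gap}, and \eqref{eq:NT} follows by induction on $n$.

Coloring vertex by vertex is the classical way to compute the chromatic
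polynomial of a chordal graph (see, e.g., \cite[Section 5]{OPY}). Recording a
choice by its rank among the free positions is the principle of the Lehmer
code, and of the factorization of $q$-rook polynomials \cite{GR}. A
vertex-by-vertex summation, over signed words, is also used by Haglund, Oh and
Yoo \cite[Section 2]{HOY} to derive the value of $\X_G$ at
$1+t+\cdots+t^{m-1}$ from \eqref{eq:CM}. What we add is the observation that
these devices, applied to the alphabet $\frac{A|}{|t-1}$, prove \eqref{eq:NT}
itself.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Colorings and alphabets}

This section only recalls definitions. The notation is that of \cite{NT}.

\subsection{Graphs}

Graphs are simple, with vertex set $[n]$, and edges are written as pairs
$(i,j)$ with $i<j$. In a \emph{Dyck graph}, an edge $(i,j)$ forces all the
edges $(i',j')$ with $i\le i'<j'\le j$. A weaker condition will suffice.

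\begin{definition}
A graph $G$ has the \emph{elimination property} if, for every vertex $i$, the
neighbors $j>i$ of $i$ are pairwise adjacent.
\end{definition}

Dyck graphs have this property: if $i<j<l$ and $(i,l)$ is an edge, so is
$(j,l)$.

\subsection{Word quasi-symmetric functions}

Let $B$ be a totally ordered alphabet. For a word $c\in B^n$, the packed word
$\pack(c)$ is obtained by replacing the smallest letter of $c$ by $1$, the next
smallest by $2$, and so on. We write $\PW_n$ for the set of packed words of
length $n$, and
\begin{equation}
\M_u(B)=\sum_{c\in B^n,\ \pack(c)=u}c_1c_2\cdots c_n\qquad(u\in\PW_n).
\end{equation}
For an infinite alphabet $A=\{a_1<a_2<\cdots\}$ of noncommuting letters, the
$\M_u(A)$ form a basis of $\WQSym$.

A word $c\in B^n$ is also a \emph{coloring} of $G$. It is \emph{proper} if
$c_i\ne c_j$ for all edges $(i,j)$, and $\asc_G(c)$ counts the edges $(i,j)$
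with $c_i<c_j$. Both notions depend only on $\pack(c)$. Hence, if $\PC(G)$ is
the set of proper packed colorings, the two functions of \cite{NT} are
\begin{align}
\XX_G(t,B)&:=\sum_{u\in\PC(G)}t^{\asc_G(u)}\M_u(B)
 =\sum_{c\in B^n\ {\rm proper}}t^{\asc_G(c)}c_1\cdots c_n,\label{eq:X}\\
\bLLT_G(t,A)&:=\sum_{u\in\PW_n}t^{\asc_G(u)}\M_u(A)
 =\sum_{w\in A^n}t^{\asc_G(w)}w.\label{eq:LLT}
\end{align}
Their commutative images are $\X_G$ and $\LLT_G$.

\subsection{The transformation of alphabets}

In \cite[Section 3]{NT}, $\frac{A|}{|1-t}$ is the set of all $at^k$ with
$a\in A$ and $k\ge0$, ordered first by $a$ and then by decreasing $k$, and
$t-1$ stands for $t(1-t^{-1})$. Thus,
\begin{equation}\label{eq:B}
\frac{A|}{|t-1}=\{at^{-k}\mid a\in A,\ k\ge1\},
\end{equation}
with the order
\begin{equation}
at^{-k}<bt^{-l}\iff a<b\quad\text{or}\quad(a=b\text{ and }k>l).
\end{equation}
The parameter $t$ commutes with the letters, and coefficients are computed in
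$\QQ((t^{-1}))$. From now on, $B$ denotes the alphabet \eqref{eq:B}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The noncommutative Carlsson--Mellit identity}

\subsection{Proof of the identity}

\begin{lemma}\label{lem:gap}
Let $S$ be a finite subset of $B$, let $a\in A$, and let $m$ be the number of
elements $bt^{-l}$ of $S$ with $b>a$. Then,
\begin{equation}
\sum_{k\ge1,\ at^{-k}\notin S}t^{\#\{s\in S\,\mid\, s>at^{-k}\}-k}
=\frac{t^m}{t-1}.
\end{equation}
\end{lemma}

\Proof
Let $k$ be the $r$-th smallest positive integer such that $at^{-k}\notin S$.
Exactly $k-r$ of the letters $at^{-1},\ldots,at^{-(k-1)}$ lie in $S$, so that
$S$ has $m+k-r$ elements greater than $at^{-k}$. The $r$-th term of the sum is
therefore $t^{m-r}$, and $\sum_{r\ge1}t^{m-r}=t^m/(t-1)$.
\qed

For example, if $S=\{at^{-2},at^{-3},at^{-5}\}$, the allowed values of $k$ are
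$1,4,6,7,\ldots$, and the sum reads
\begin{equation}
t^{0-1}+t^{2-4}+t^{3-6}+t^{3-7}+\cdots=t^{-1}+t^{-2}+t^{-3}+t^{-4}+\cdots.
\end{equation}

\begin{theorem}\label{th:main}
If $G$ has the elimination property, and in particular if $G$ is a Dyck graph,
then
\begin{equation}
(t-1)^n\,\XX_G\left(t,\frac{A|}{|t-1}\right)
=\sum_{u\in\PW_n}t^{\asc_G(u)}\M_u(A).
\end{equation}
\end{theorem}

\Proof
By \eqref{eq:X}, the coefficient of a word $w\in A^n$ in $\XX_G(t,B)$ is
\begin{equation}\label{eq:Z}
Z_G(w)=\sum_c t^{\asc_G(c)-k_1-\cdots-k_n},
\end{equation}
the sum being over the proper colorings of the form
$c=(w_1t^{-k_1},\ldots,w_nt^{-k_n})$. Each power of $t$ occurs finitely many
times, so the terms may be grouped at will. By \eqref{eq:LLT}, we must show
that
\begin{equation}\label{eq:goal}
Z_G(w)=\frac{t^{\asc_G(w)}}{(t-1)^n}.
\end{equation}
This is clear for $n=0$. For $n\ge1$, let $H$ be the graph $G$ with vertex $1$
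deleted, which still has the elimination property, and let $w'=w_2\cdots w_n$.

Fix a proper coloring $c'=(w_2t^{-k_2},\ldots,w_nt^{-k_n})$ of $H$. The
neighbors of $1$ are pairwise adjacent, so they have distinct colors. Let $S$
be the set of these colors. Giving the color $c_1=w_1t^{-k_1}$ to vertex $1$
produces a proper coloring $c$ of $G$ iff $c_1\notin S$, and then
\begin{equation}
\asc_G(c)=\asc_H(c')+\#\{s\in S\mid s>c_1\}.
\end{equation}
By Lemma~\ref{lem:gap}, summing over $k_1$ multiplies the term of $c'$ in
$Z_H(w')$ by $t^m/(t-1)$, where $m$ is the number of neighbors $j$ of $1$ with
$w_j>w_1$. Now, $m=\asc_G(w)-\asc_H(w')$ does not depend on $c'$. Hence,
\begin{equation}
Z_G(w)=\frac{t^{\asc_G(w)-\asc_H(w')}}{t-1}\,Z_H(w'),
\end{equation}
and \eqref{eq:goal} follows by induction.
\qed

This completes the proof of \eqref{eq:NT}. The rest of the paper consists of
complements.

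\subsection{Other forms of the identity}

\begin{note}{\rm
The proof is bijective. For a proper coloring $c$ as in \eqref{eq:Z}, set
\begin{equation}
r_i=k_i-\#\{j\mid (i,j)\in E(G),\ w_j=w_i,\ k_j<k_i\}.
\end{equation}
This is the rank of $k_i$ among the exponents left free by the neighbors $j>i$.
Any $r\in(\NN^*)^n$ thus determines $k_n,k_{n-1},\ldots,k_1$ in turn, so that
$c\mapsto r$ is a bijection onto $(\NN^*)^n$, and it satisfies
\begin{equation}
\asc_G(c)-\sum_i k_i=\asc_G(w)-\sum_i r_i.
\end{equation}
For example, take the Dyck graph with edges $12,23,34,35,45$, the word
$w=abbbb$ with $a<b$, and $k=(2,3,4,1,3)$. The ascents of $c$ are $12,34,35$,
the code is $r=(2,3,2,1,3)$, and indeed $3-13=1-11$.
}
\end{note}

\begin{note}{\rm
The theorem is an identity in $\WQSym$ over $\QQ(t)$. Indeed, for the ordered
alphabet $T=\{\cdots<t^{-2}<t^{-1}\}$ and a composition $I=(i_1,\ldots,i_p)$,
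the monomial quasi-symmetric function $M_I$ takes the value\footnote{In the
arXiv version of \cite{NT}, the factors of this denominator are printed with
the opposite sign. The case $I=(1)$ shows that this is a misprint.}
\begin{equation}
M_I(T)=\sum_{k_1>\cdots>k_p\ge1}t^{-k_1i_1-\cdots-k_pi_p}
=\prod_{s=1}^p\frac1{t^{i_1+\cdots+i_s}-1}.
\end{equation}
A word $w$ occurs in $\M_u(B)$ only if $v=\pack(w)$ is obtained from $u$ by
merging consecutive values. In that case, the exponents attached to different
letters of $w$ are chosen independently, so the coefficient of $w$ is
$M_{I_1}(T)M_{I_2}(T)\cdots$, where $I_j$ lists the multiplicities in $u$ of
the values merged into $j$. This is the expansion of $\M_u(AT)$ found in
\cite[Section 3.2]{NT}. It is triangular with nonzero diagonal, and the inverse
map is the transformation $A\mapsto A(t-1)$.
}
\end{note}

Applying this inverse to Theorem~\ref{th:main}, we obtain:

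\begin{corollary}
If $G$ has the elimination property, then
\begin{equation}
\bLLT_G(t,A(t-1))=(t-1)^n\,\XX_G(t,A).
\end{equation}
\end{corollary}

For a Dyck graph, the commutative image of this equation is \eqref{eq:CM}. The
specialization $\X_G(t,\frac1{t-1})=(t-1)^{-n}$ of \cite[Prop. 4.9]{NT} is the
case of a constant word in \eqref{eq:goal}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chordal graphs}

The elimination property says that $1,2,\ldots,n$ is a perfect elimination
order. The graphs which admit such a labelling are the chordal graphs
\cite{FG}. They include the interval graphs of \cite{DRS}, once the labels are
reversed. The hypothesis of Theorem~\ref{th:main} cannot be weakened further.

\begin{proposition}
A graph satisfies \eqref{eq:NT} if and only if it has the elimination property.
\end{proposition}

\Proof
Suppose that $i<j<l$, that $(i,j)$ and $(i,l)$ are edges, and that $(j,l)$ is
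not. Choose $w\in A^n$ with $w_i=w_j=w_l$ and no other repeated letter. In
\eqref{eq:Z}, any edge other than $(i,j)$ and $(i,l)$ is automatically properly
colored, and it is an ascent of $c$ iff it is one of $w$. Writing $x,y,z$ for
$k_i,k_j,k_l$, we get $Z_G(w)=t^{\asc_G(w)}(t-1)^{3-n}Y$, with
\begin{equation}
Y=\sum_{y,z\ge1}t^{-y-z}\sum_{x\ge1,\ x\ne y,z}t^{[x>y]+[x>z]-x},
\end{equation}
where $[P]$ is $1$ if $P$ holds and $0$ otherwise. For $y\ne z$, the inner sum
is $\frac1{t-1}$ by Lemma~\ref{lem:gap}. For $y=z$, it is
\begin{equation}
\sum_{1\le x<y}t^{-x}+\sum_{x>y}t^{2-x}=\frac1{t-1}+t^{1-y}.
\end{equation}
Therefore,
\begin{equation}
Y=\frac1{(t-1)^3}+\sum_{y\ge1}t^{1-3y}=\frac1{(t-1)^3}+\frac{t}{t^3-1},
\end{equation}
and \eqref{eq:goal} fails for $w$. The converse is Theorem~\ref{th:main}.
\qed

For example, \eqref{eq:NT} holds for seven of the eight graphs on three
vertices, of which five are Dyck graphs. The exception has edges $12$ and $13$.

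%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
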